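\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\df}{\,\mathrm{d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Horizontal unduloids in $\s^n\times\R$ and $\h^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq3$ we construct a continuous family of singly periodic hypersurfaces with constant mean curvature $H$ in $\s^n\times\R$, for any $H>0$, and in $\h^n\times\R$, for any $H>\frac{n-1}{n}$ (which is optimal). The family runs from a cylinder around a horizontal geodesic all the way to a chain of tangent spheres. Its members are properly embedded bigraphs in $\h^n\times\R$, and we determine which ones are embedded in $\s^n\times\R$. This extends a theorem of Manzano and Torralbo to all dimensions. We also prove their conjecture that their surfaces in $\h^2\times\R$ with the symmetries of a regular tessellation are embedded.
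\end{abstract}

\maketitle

\section{Introduction}

Delaunay's unduloids deform a round cylinder into a chain of tangent spheres while keeping the mean curvature constant. In Euclidean space they are solutions of an ordinary differential equation, and so are their analogues around a vertical geodesic of $\s^n\times\R$ or $\h^n\times\R$. Around a \emph{horizontal} geodesic there is no such reduction, because no rotation mixes the vertical direction with the horizontal ones.

For $n=2$, Manzano and Torralbo~\cite[Theorem 1]{MT14} obtained these horizontal unduloids, for $H>0$ in $\s^2\times\R$ and for $H>\frac12$ in $\h^2\times\R$. They solved a Plateau problem in a Berger sphere and applied Daniel's sister correspondence~\cite{Daniel}. In~\cite{MT22}, which is the closest work to ours, they added horizontal nodoids, settled which members of the family are embedded, and proved that the restriction $H>\frac12$ is necessary; see also the survey~\cite{CMT}. The sister correspondence is specific to surfaces. In higher dimensions, Delaunay-type hypersurfaces have been obtained by local bifurcation from tubes (see~\cite{BP} for manifolds of cohomogeneity one), but this only gives examples close to a tube. To our knowledge, the family of horizontal unduloids has not been constructed for any $n\geq3$.

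The main purpose of this paper is to construct it, for all $n\geq 3$ and in the whole range of $H$. The construction has three steps:
\begin{enumerate}
\item Consider the symmetric annuli between two vertical hyperplanes on which two Jacobi functions, coming from translations, have prescribed signs. These signs control the shape of the annulus.
\item Prove that such annuli can only degenerate to one half of a sphere.
\item Follow the branch of annuli that bifurcates from the cylinder. By analyticity it cannot stop, so it reaches the spheres.
\end{enumerate}
The use of nodal properties in global bifurcation goes back to Rabinowitz~\cite{Rab}, and the continuation argument in the last step is that of Dancer~\cite{Dancer} and Buffoni and Toland~\cite{BT}. The relevance of the Jacobi function of the horizontal translation was discovered, for $n=2$, in~\cite{MT22}.

Section~\ref{sec:prelim} collects the formulas we need. Section~\ref{sec:invariant} deals with the two ends of the family, the sphere and the cylinder, and shows that the condition $H>\frac{n-1}{n}$ in $\h^n\times\R$ cannot be removed.

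Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. It gives a continuous family of complete periodic hypersurfaces from the cylinder to the chain of spheres, in which every neck radius smaller than the radius of the cylinder occurs. All of them are lower than the sphere. They are properly embedded bigraphs in $\h^n\times\R$, and in $\s^n\times\R$ they are embedded exactly when their period divides $2\pi$. In particular, the number of non-congruent embeddings of $\s^1\times\s^{n-1}$ in $\s^n\times\R$ with mean curvature $H$ grows at least linearly in $H$ (Corollary~\ref{cor:tori}). We do not prove that the unduloids are unique, nor that their height is monotone along the family (see Remark~\ref{rmk:main}).

Section~\ref{sec:tess} returns to dimension two. The second theorem of~\cite{MT14} provides surfaces with $H=\frac12$ in $\h^2\times\R$ that have the symmetries of a regular tessellation, and it is conjectured there that they are embedded. The construction was extended to other values of $H$ in~\cite{MT20}, and embeddedness is listed as open in~\cite{MT20,CMT}. Adapting the first step above, we prove that all of these surfaces are properly embedded bigraphs (Theorem~\ref{thm:tess}).

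\section{Preliminaries on product spaces}\label{sec:prelim}

\subsection{Models and Jacobi functions}\label{subsec:jacobi}
For $\epsilon\in\{-1,1\}$ let
\[M=M^n(\epsilon)=\{x\in\R^{n+1}:x_0^2+\epsilon(x_1^2+\dots+x_n^2)=1\},\]
with $x_0>0$ if $\epsilon=-1$, and with the metric $\epsilon\df x_0^2+\df x_1^2+\dots+\df x_n^2$. We write $\sn,\cs,\tn$ for $\sin,\cos,\tan$ if $\epsilon=1$, and for $\sinh,\cosh,\tanh$ if $\epsilon=-1$. The height in $M\times\R$ is denoted by $t$.

Let $\Phi_s$ be the flow of the Killing field $X=x_0\partial_1-\epsilon x_1\partial_0$, which translates along the geodesic $\gamma(s)=(\cs s,\sn s,0,\dots,0)$. The totally geodesic hypersurfaces $\Pi_s=\Phi_s(\{x_1=0\})\times\R$ will be called \emph{mirrors}. If $r$ is the distance to $\gamma$ in $M$, then
\[y:=(x_2^2+\dots+x_n^2)^{1/2}=\sn r,\qquad (x_0,x_1)=\cs r\,(\cs s,\sn s),\]
and the second formula defines the coordinate $s$ where $X\neq0$ (modulo $2\pi$ if $\epsilon=1$). The group $G=O(n-1)\times\Z_2$ acts on $M\times\R$ by orthogonal maps of $(x_2,\dots,x_n)$ and by $t\mapsto-t$. We put $M^2=M\cap\{x_3=\dots=x_n=0\}$.

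Until the end of Section~\ref{sec:main} we assume $n\geq3$. We set
\[h=nH>0,\qquad\lambda=\frac{h}{n-1},\]
and, except in Proposition~\ref{prop:sharp}, we assume $\lambda^2+\epsilon>0$. An \emph{$H$-hypersurface} is an immersed hypersurface with a unit normal $N=(N_0,\dots,N_n,\nu)$ such that $A=\overline\nabla N$ has trace $h$. It is real analytic. With $T=\nabla t$ we have
\begin{equation}\label{eq:basic}
\Delta t=-h\nu,\qquad\nabla\nu=AT,\qquad |T|^2=1-\nu^2 .
\end{equation}
The Jacobi operator is $L=\Delta+|A|^2+\Ric(N)$, where $\Ric(N)=(n-1)\epsilon(1-\nu^2)$. Normal components of Killing fields are Jacobi functions, that is, solutions of $Lu=0$. Examples are $\nu$ and
\[u_{ij}=x_iN_j-x_jN_i,\qquad a:=u_{01}=\langle N,X\rangle .\]

We shall use the following standard facts without further comment. A non-negative Jacobi function on a domain is either zero or positive, and in the latter case it has non-zero normal derivative at the smooth boundary points where it vanishes (Hopf's lemma). If a Jacobi function is positive inside a compact domain, then the first Dirichlet eigenvalue of $-L$ is non-negative, and it is zero exactly when the function vanishes on the whole boundary. If that eigenvalue is positive, then a Jacobi function which is non-negative on the boundary is non-negative.

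If the hypersurface is $O(n-1)$-invariant, then $N$ is tangent to $M^2\times\R$ at the points of $M^2\times\R$. At those with $x_2=y$ one checks that
\begin{equation}\label{eq:plucker}
\begin{gathered}
x_1u_{02}=x_0u_{12}+ya,\qquad N_2=x_0u_{02}+\epsilon x_1u_{12},\\
x_1N_2=(1-\epsilon y^2)u_{12}+x_0ya .
\end{gathered}
\end{equation}
Rotating the horizontal part of $N$ by $\frac\pi2$ in $M^2$ gives the field
\begin{equation}\label{eq:V}
V=\epsilon u_{12}\,\partial_0-u_{02}\,\partial_1+a\,\partial_2 ,
\end{equation}
which is tangent to the level curves of $t$. The directions tangent to the orbits of $O(n-1)$ are principal, with curvature $k=N_2/y$.

\subsection{Hypersurfaces orthogonal to a mirror}
Suppose that an $O(n-1)$-invariant $H$-hypersurface meets $\Pi_0$ orthogonally. A \emph{meridian} is a curve of the intersection that lies in $M^2\times\R$ and starts on $\gamma\times\R$ with $\nu=1$. We parametrize it by arc length $l$ as $(\cs r,0,\sn r,t)$, where now $r$ is allowed to exceed $\frac\pi2$. Writing $N=w\partial_r+\nu\partial_t$, we have
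\[r'=\nu,\qquad t'=-w,\qquad w'=\kappa\nu,\qquad \nu'=-\kappa w,\qquad k=w\cs r/\sn r .\]
Here $\kappa$ is the principal curvature of the meridian. The unit normal $E=\partial_1$ of $\Pi_0$ is also principal, with curvature $\kappa_\perp=h-\kappa-(n-2)k$, and
\begin{equation}\label{eq:E}
E(a)=\kappa_\perp\cs r+\epsilon w\sn r,\qquad E(u_{12})=(k-\kappa_\perp)\sn r .
\end{equation}
Let $I(r)=\sn^{1-n}(r)\int_0^r\sn^{n-1}$, and define along the meridian
\[m=y^{n-2}(\lambda\sn r-w\cs r),\qquad \mu=y^{n-1}\bigl(w-hI(r)\bigr).\]
Both functions vanish at $l=0$, and differentiation gives
\begin{equation}\label{eq:mmu}
m'=\nu y^{n-2}E(a),\qquad\mu'=\nu y^{n-1}(k-\kappa_\perp).
\end{equation}
Except for the one involving $u_{12}$, these formulas hold on every mirror $\Pi_s$, with $E=\mathrm{d}\Phi_s(\partial_1)$.

\section{Spheres and horizontal cylinders}\label{sec:invariant}

Invariance under all rotations about $\{\gamma(0)\}\times\R$ gives $k=\kappa_\perp$, hence $w=hI(r)$ by~\eqref{eq:mmu}. The derivative $I'=1-(n-1)I\cs/\sn$ is positive. This is clear where $\cs\leq0$, and elsewhere it holds because $\sn^n/\cs-(n-1)\int_0^r\sn^{n-1}$ has derivative $\sn^{n-1}/\cs^2$. Moreover, $I\to\infty$ as $r\to\pi$ if $\epsilon=1$, and $I\to\frac1{n-1}$ as $r\to\infty$ if $\epsilon=-1$. So there is a unique $r_S$ with $hI(r_S)=1$, and we get the rotational \emph{sphere} of~\cite{HH,Ped}. We center it at $(\gamma(0),0)$. It has radius $r_S$, and we call $t_S$ its maximum height.

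Since $\kappa=hI'>0$, on the upper hemisphere we have $t=\Psi(\nu)$ with $\Psi'=1/\kappa$, $\Psi(0)=0$ and $\Psi(1)=t_S$. The next estimate is due to Aledo, Espinar and G\'alvez~\cite{AEG} for $n=2$, and we use the same kind of auxiliary function.

\begin{lemma}\label{lm:height}
On a connected $H$-hypersurface with $\nu\geq0$, the function $R=t-\Psi(\nu)$ does not attain its maximum in the interior unless it is constant.
\end{lemma}

\begin{proof}
On the upper hemisphere, the shape operator has the form $B=k(\nu)\,\mathrm{id}+g(\nu)\,T\otimes T$, where $g=(\kappa-k)/(1-\nu^2)$. The functions $\Psi,k,g$ are smooth on $[0,1]$. Indeed, near $\nu=1$ the quantities $t,\kappa,k$ are smooth functions of $r^2$, hence of $\nu$, and $\kappa=k$ at $r=0$.

The same expression defines a tensor $B$ on any $H$-hypersurface with $\nu\geq0$. It has trace $h$ and $BT=T/\Psi'$. By~\eqref{eq:basic},
\[\nabla R=-\Psi'(A-B)T,\qquad \Delta R=-h\nu+\Psi'\nu\bigl(|A|^2+\Ric(N)\bigr)-\Psi''|AT|^2 .\]
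If $A$ is replaced by $B$, the last expression depends only on $\nu$, and it vanishes because $R=0$ on the sphere. Since $\langle B,A-B\rangle=g\langle(A-B)T,T\rangle$, subtraction yields
\[\Delta R=\Psi'\nu|A-B|^2+\bigl\langle(A-B)T,\ 2g\Psi'\nu T-\Psi''(A+B)T\bigr\rangle .\]
Thus $\Delta R+\langle W,\nabla R\rangle\geq0$ for a smooth field $W$, and the strong maximum principle applies.
\end{proof}

Invariance under $\Phi_s$ means $a=0$, hence $w=\lambda\tn r$ by~\eqref{eq:mmu}. This gives the $G$-invariant \emph{cylinder}, which we regard as an immersion of $\R\times\s^{n-1}$. Its radius $r_C$ is given by $\lambda\tn r_C=1$, and we call $t_C$ its maximum height. Its principal curvatures are $k=\lambda$, $\kappa=\lambda/\cs^2r$ and $\kappa_\perp=-\epsilon\lambda\tn^2r$. It follows that
\[\cs^2r\,L=\partial_s^2+L_0,\qquad L_01=(n-1)\lambda^2+2\epsilon w^2,\]
where $L_0$ is an elliptic operator on the cross-section $\s^{n-1}$, self-adjoint for the measure $\mathrm{dvol}/\cs r$.

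\begin{lemma}\label{lm:spectrum}
The largest eigenvalue of $L_0$ is a positive number $\xi^2$ between $(n-1)\lambda^2$ and $(n-1)\lambda^2+2\epsilon$. All other eigenvalues with $G$-invariant eigenfunctions are negative. Setting $\ell_C=\pi/\xi$, the first Dirichlet eigenvalue of $-L$ on the portion $0\leq s\leq\ell$ of the cylinder has the sign of $\ell_C-\ell$. If $\epsilon=1$, then $\ell_C<\pi$.
\end{lemma}

\begin{proof}
Let $\psi>0$ be the first eigenfunction. Its eigenvalue is the mean of $L_01$ with weight $\psi$, and $L_01>0$ because $n\geq3$ and $\lambda^2+\epsilon>0$. Any other invariant eigenfunction changes sign along the meridian, so it has a nodal domain with closure in $\{\nu>0\}$. As $L_0\nu=0$, its eigenvalue is negative. The third claim follows by testing with $\psi\sin(\pi s/\ell)$. If $\epsilon=1$, the Jacobi function $u_{12}$ vanishes at $s=0,\pi$ and changes sign in between, so the first eigenvalue of that portion is negative.
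\end{proof}

Our restriction on $H$ is necessary. For $n=2$ this is~\cite[Theorem 1.3]{MT22}. For $n\geq3$ the usual maximum principle at infinity (cf.~\cite{ABD}) is enough.

\begin{proposition}\label{prop:sharp}
A properly immersed hypersurface of $\h^n\times\R$ with constant mean curvature $H\geq 0$ on which $r$ is bounded has $H>\frac{n-1}{n}$.
\end{proposition}

\begin{proof}
Let $r_*=\sup r$, which is positive because $n>2$. The function $d=\log x_0+\sqrt{1+t^2}$ is proper and has bounded gradient and Hessian. At a maximum of $r-\delta d$ on the hypersurface we have $N=\pm\overline\nabla r+O(\delta)$ and $\Delta r\leq O(\delta)$, and $r\to r_*$ as $\delta\to0$. Therefore $nH\geq(n-2)\coth r_*+\tanh r_*>n-1$.
\end{proof}

\section{Constant mean curvature hypersurfaces in $\s^n\times\R$ and $\h^n\times\R$}\label{sec:main}

\subsection{Fundamental pieces}
Let $G$ act on $P=[0,1]\times\s^{n-1}$ through $\s^{n-1}\subset\R^{n-1}\times\R$. Put $\ell_\infty=\pi$ if $\epsilon=1$ and $\ell_\infty=\infty$ if $\epsilon=-1$. A \emph{piece} of length $\ell\in(0,\ell_\infty)$ is a $G$-equivariant immersion of $P$ as an $H$-hypersurface which meets $\Pi_0$ orthogonally along $\{0\}\times\s^{n-1}$, meets $\Pi_\ell$ orthogonally along $\{1\}\times\s^{n-1}$, and satisfies:
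\begin{enumerate}[(P1)]
\item $\nu>0$ on the upper half of $P$, where the last coordinate of $\s^{n-1}$ is positive;
\item $a>0$ in the interior of $P$;
\item the curve $\alpha=[0,1]\times\{(0,\dots,0,1)\}$ projects bijectively onto $\gamma([0,\ell])$, starting at $\gamma(0)$.
\end{enumerate}
Note that $a=0$ on $\partial P$. Successive reflections in the mirrors $\Pi_{j\ell}$ extend a piece to a complete $H$-hypersurface $S$, which is an immersion of $\R\times\s^{n-1}$ invariant under $\Phi_{2\ell}$.

Let $\U$ be the set of pieces up to equivariant reparametrization. Let $\overline\U=\U\cup\{C\}$, where $C$ is the portion $0\leq s\leq\ell_C$ of the cylinder. We give $\overline\U$ the topology of smooth convergence.

The quadrilateral $D=[0,1]\times\{(p_1,0,\dots,0,p_n):p_1,p_n\geq0\}$ is a fundamental domain for $G$, and a piece maps it into $M^2\times\R$. Its sides are $\alpha$, the \emph{bulge} $\beta\subset\Pi_0$, the \emph{neck} $\zeta\subset\Pi_\ell$, and the \emph{equator} $e$, on which $t=\nu=0$. An immersion cannot collapse an orbit $\s^{n-2}$, so $x_2\neq0$ on $D\setminus\alpha$, and we may assume that $x_2=y$ on $D$.

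The sides $\beta$ and $\zeta$ are meridians. Along them $r$ increases from $0$ to final values $r_+$ and $r_-$, the \emph{bulge radius} and the \emph{neck radius}. These are smaller than $\ell_\infty$ because $y>0$. By (P3), the outer conormal of $P$ is $-E$ along $\beta$ and $E$ along $\zeta$.

\begin{proposition}\label{prop:signs}
Every piece has the following properties.
\begin{enumerate}[(i)]
\item For $r>0$ we have $w>\lambda\tn r>0$ on $\zeta$, and $w>hI(r)$ and $k>\kappa_\perp$ on $\beta$.
\item $r_-<r_C<r_+<r_S$.
\item The functions $u_{12}$ and $u_*=u_{02}\sn\ell-u_{12}\cs\ell$ are positive on $D\setminus(\alpha\cup\beta\cup\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Hopf's lemma, $E(a)>0$ on $\beta$ and $E(a)<0$ on $\zeta$. By~\eqref{eq:mmu}, for $r>0$ we get $m>0$ on $\beta$ and $m<0$ on $\zeta$. Thus $w\cs r>\lambda\sn r$ on $\zeta$. In particular $\cs r$ does not vanish there, so $w>\lambda\tn r>0$. At the last point of $\zeta$ we have $w=1$, whence $r_-<r_C$.

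The half $P'=P\cap\{x_2\geq0\}$ is a proper subdomain of $P$, so its first Dirichlet eigenvalue is positive by (P2). The Jacobi function $u_{12}$ vanishes on $\{x_2=0\}$ and on the boundary component in $\Pi_0$, and it equals $w\sn\ell$ on $\zeta$. So it is non-negative on $\partial P'$ and positive inside $P'$. Hopf's lemma and~\eqref{eq:E} give $k>\kappa_\perp$ on $\beta$, and then $\mu>0$ by~\eqref{eq:mmu}. This proves (i). At the last point of $\beta$ we have $w=1$, so $m>0$ gives $r_+>r_C$ and $\mu>0$ gives $r_+<r_S$.

Finally, $u_*$ vanishes on $\{x_2=0\}$ and on $\zeta$, and it equals $w\sn\ell$ on $\beta$. Hence it is also positive inside $P'$.
\end{proof}

Let $t_+$ be the height of the first point of $\beta$, and let $\rho$ be the distance to $\gamma(0)$ in $M$, so that $x_0=\cs\rho$.

\begin{proposition}\label{prop:levels}
Every piece has the following properties.
\begin{enumerate}[(i)]
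\item On $D$ we have $0\leq t\leq t_+<t_S$. Each level of $t$ in $[0,t_+)$ is a single arc from $\alpha\cup\zeta$ to $\beta$. Along it $y$ increases strictly, $\rho$ decreases strictly, and $x_0\cs\ell+\epsilon x_1\sn\ell$ is monotone.
\item If $\epsilon=-1$ or $\ell\leq\frac\pi2$, then the piece is embedded, $X$ does not vanish on it, its interior lies in $\{0<s<\ell\}$, and $N_2\geq0$ on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
The height decreases strictly along $\beta$ and $\zeta$ because $w>0$, and along $\alpha$ because $\mathrm{d}t/\mathrm{d}s=-a/\nu$. It vanishes on $e$, and it has no critical points inside $D$ because $a>0$. So $0<t<t_+$ inside $D$. Each level in $(0,t_+)$ meets $\partial D$ at two points and cannot enclose a region, so it is a single arc.

The field $V$ of~\eqref{eq:V} orients these arcs and $e$ coherently. Since $V(y)=a>0$ on the interior of $\alpha$, it points from $\alpha\cup\zeta$ to $\beta$. The monotonicity statements follow from
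\[V(y)=a,\qquad V(x_0)=\epsilon u_{12},\qquad V(x_0\cs\ell+\epsilon x_1\sn\ell)=-\epsilon u_* .\]
On the upper half of $S$, the function $R$ of Lemma~\ref{lm:height} is periodic and vanishes on the boundary. It is not constant, since $\nu=1$ at both ends of $\alpha$ and these have different heights. So $R<0$ in the interior, and $t_+<t_S$.

In case (ii) we have $x_0\geq0$ on $\alpha\cup\zeta$. As $\rho$ decreases along the arcs, $x_0>0$ on the rest of $D$; in particular $X\neq0$ on $D$. The first identity in~\eqref{eq:plucker} shows that $x_1\neq0$ on the open arcs, so $x_1>0$ there by connectedness. The last one then gives $N_2>0$. Since $\cs^2r\,V(s)=-x_0u_{02}-\epsilon x_1u_{12}=-N_2$, the coordinate $s$ decreases along each arc from a value in $(0,\ell]$ to $0$. By (i) the map $(y,t)$ is injective on $D$, with $y=0$ only on $\alpha$ and $t=0$ only on $e$. Hence the piece is embedded.
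\end{proof}

We will also need the flux of $X$, in the sense of~\cite{KKS}.

\begin{lemma}\label{lm:flux}
There is a constant $c=c(n,H)$ such that every piece satisfies
\[\int_\beta y^{n-1}w(k-\kappa_\perp)\df l=\int_\zeta y^{n-1}w(k-\kappa_\perp)\df l\leq c\,r_-^{\,n-2}.\]
\end{lemma}

\begin{proof}
The tangent part of $X$ has divergence $-ha$. On $D$, the area element multiplied by $a$ is $|\mathrm{d}y\wedge\mathrm{d}t|$, by~\eqref{eq:V}. Using the divergence theorem on $P$, and then integrating along the level arcs, we get
\[\int_\beta y^{n-2}\cs r\df l-\int_\zeta y^{n-2}\cs r\df l=h\int_Dy^{n-2}\df y\df t=\lambda\int_\beta y^{n-1}w\df l-\lambda\int_\zeta y^{n-1}w\df l .\]
So $\tau=\int y^{n-2}(\cs r-\lambda yw)\df l$ has the same value on $\beta$ and $\zeta$. The function $y^{n-1}\nu$ vanishes at both ends of these meridians, and
\[(n-1)y^{n-2}(\cs r-\lambda yw)-(y^{n-1}\nu)'=y^{n-1}w(k-\kappa_\perp).\]
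Hence both integrals in the statement equal $(n-1)\tau$. The bound follows by computing $\tau$ on $\zeta$, whose length is at most $r_C+t_S$.
\end{proof}

\subsection{Limits of pieces}
In this subsection $P_j$ is a sequence of pieces, with lengths $\ell_j$, quadrilaterals $D_j$ and complete extensions $S_j$. We pass to subsequences freely. By Propositions~\ref{prop:signs} and~\ref{prop:levels}, both $y$ and $t$ are uniformly bounded. Away from $\gamma\times\R$ the problem is two-dimensional, and this is why no restriction on $n$ will appear.

\begin{lemma}\label{lm:curv}
Let $\delta>0$, and let $p_j\in D_j$ satisfy $y(p_j)\geq\delta$. Then $|A|(p_j)$ is bounded in each of the following cases:
\begin{enumerate}[(a)]
\item $\epsilon=-1$ or $\limsup\ell_j<\pi$;
\item $r_-(P_j)\to0$;
\item the intrinsic distance from $p_j$ to $\beta\cup\zeta$ is at least $\delta$.
\end{enumerate}
\end{lemma}

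\begin{proof}
Consider the surface of $M^2\times\R$ obtained from $D_j$ by successive reflections across $\beta$, $\zeta$ and $e$. Its boundary lies in $\{y=0\}$. The sum of its principal curvatures is $h-(n-2)N_2/y$, a function of position and normal which is bounded, with all its derivatives, where $y\geq\delta/2$.

Suppose $|A|(p_j)\to\infty$. The usual choice of points of almost maximal curvature gives $q_j$, at intrinsic distance $o(1)$ from $p_j$, around which the rescaled surfaces converge smoothly to a complete non-flat minimal surface $\Sigma$ immersed in $\R^3$. By symmetry we may take $q_j\in D_j$. By Osserman's theorem~\cite{Oss}, the Gauss image of a complete non-flat minimal surface in $\R^3$ is dense in the sphere.

If $\epsilon=-1$ or $\ell_j\leq\frac\pi4$, then $\langle N,\overline\nabla y\rangle=N_2\geq0$ on the whole surface. Also $|\overline\nabla y|=\cs r$ is bounded below, since for $\epsilon=1$ we have $x_0\geq\cos r_C\cos\frac\pi4$ on $D_j$. The Gauss image of $\Sigma$ then lies in a hemisphere, a contradiction.

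So assume that $\epsilon=1$, $\ell_j>\frac\pi4$ and $q_j\to q$. Since $y(q)\neq0$, the pair $(u_{02},u_{12})$ at $q$ is an invertible linear function of the horizontal part of the normal. By Proposition~\ref{prop:signs}(iii), its polar angle lies in $[0,\ell_j]$ on $D_j$. It lies in $[-\ell_j,0]$ and in $[\ell_j,2\ell_j]$ on the copies of $D_j$ across $\beta$ and $\zeta$, and it is unchanged by the reflection across $e$. If the rescaled distance from $q_j$ to $\beta\cup\zeta$ diverges, the Gauss image lies again in a hemisphere. This settles (c), and we may assume that this distance stays bounded.

In case (a), the sides $\beta$ and $\zeta$ stay a definite distance apart, because $x_1=0$ on $\beta$ and $x_1\geq\cos r_C\sin\ell_j$ on $\zeta$. Only one of them survives in the limit. So on $\Sigma$ the polar angle lies in an interval of length $2\lim\ell_j<2\pi$, and the Gauss image is not dense.

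In case (b), $y\to0$ on $\zeta$, so it is $\beta$ that survives. By Proposition~\ref{prop:signs}(i) and Lemma~\ref{lm:flux}, $\int|k-\kappa_\perp|\df l\to0$ on $\beta\cap\{y\geq\delta/2\}$. This integral is scale invariant and $k$ is bounded. Hence one principal curvature of $\Sigma$, and therefore both, vanish along a curve. This is impossible on a non-flat minimal surface.
\end{proof}

\begin{proposition}\label{prop:compact}
For every $\delta>0$, the subset $\{r_-\geq\delta\}$ of $\overline\U$ is compact.
\end{proposition}

\begin{proof}
Let $P_j\in\U$ satisfy $r_-\geq\delta$.

\emph{Step 1: estimates near the axis.} On $e$ we have $y\geq\sn\delta$. By periodicity, $\nu$ has a positive lower bound on the part of the upper half of $S_j$ where $y\leq\sn\delta'$, for each $\delta'<\delta$. So the part where $y<\sn\delta$ is a covering of the tube $\{r<\delta\}\subset M$. Its component containing $\alpha$ is the graph of a function $f_j$, with $0<f_j<t_S$, over the universal cover of the tube. The portion $0\leq s\leq\ell_j$ of this graph belongs to $P_j$.

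The interior gradient estimate~\cite[Theorem 1.1]{Spruck} bounds the gradient, at the center of a ball of $M$, of a solution of the constant mean curvature equation in terms of $n$, $H$, the radius of the ball and a bound for the solution. Together with Schauder theory, it bounds all derivatives of $f_j$ uniformly on $\{r\leq\delta/2\}$.

\emph{Step 2: $\ell_j$ does not tend to $\ell_\infty$.} Suppose it does. We claim that, after translations if $\epsilon=-1$, the graphs converge to one with $a\equiv0$ over an open interval $J$ of the variable $s$, of length greater than $\ell_C$, whose compact subsets eventually lie between the two mirrors of $P_j$.

If $\epsilon=-1$, then $f_j$ is monotone and bounded on $\gamma([0,\ell_j])$, so its oscillation tends to zero on suitable subintervals of length $2\ell_C$. In the limit $a\geq0$ vanishes along the axis, hence identically.

If $\epsilon=1$, Green's formula for $a$ and $u_{12}$ on $P_j\cap\{x_2\geq0\}$ gives
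\[\int_{P_j\cap\{x_2=0\}}a\,|\partial_\eta u_{12}|=c_n\sin\ell_j\int_\zeta y^{n-2}w\,|E(a)|\df l ,\]
where $\eta$ is the conormal and $c_n$ depends only on $n$. The last integral is bounded. On $r\leq\delta/2$ this follows from Step 1. On the rest it follows from Lemma~\ref{lm:flux}, because $0<-E(a)\leq k-\kappa_\perp$ on $\zeta$ by~\eqref{eq:E}. So the limit graph over $J=(0,\pi)$ satisfies $a\,\partial_\eta u_{12}=0$ on $\{x_2=0\}$. By Hopf's lemma, $a\equiv0$ or $u_{12}\equiv0$. In the second case the graph is rotational about $\gamma(0)$, by analyticity and $O(n-1)$-invariance. Then $a=hI(s)$ over $\gamma(s)$ for all $s<\pi$, which is absurd since $I$ is unbounded. This proves the claim.

The limit graph is thus part of a vertical translate of the cylinder. By Step 1 and Lemma~\ref{lm:curv}(c), the curvature of $P_j$ is bounded at any fixed distance from $\partial P_j$. By analytic continuation, $P_j$ contains domains converging smoothly to the portion of the cylinder over any compact subinterval of $J$. For a subinterval longer than $\ell_C$, these domains have negative first eigenvalue by Lemma~\ref{lm:spectrum}. This contradicts (P2).

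\emph{Step 3: $\ell_j$ does not tend to zero.} By Steps 1 and 2 and Lemma~\ref{lm:curv}(a), $S_j$ has uniformly bounded curvature. Elliptic estimates give $|\nabla a|\leq c\max|a|$ on $S_j$, with $c$ independent of $j$. So $P_j$ contains an intrinsic ball of fixed radius around a maximum point of $a$. If $\ell_j\to0$, Proposition~\ref{prop:levels}(ii) shows that these balls converge to an $H$-hypersurface contained in $\Pi_0$, which is impossible.

\emph{Step 4: the limit.} By Proposition~\ref{prop:levels}(i), three linear functions are monotone along the level arcs. They are uniformly independent by Steps 2 and 3, so the arcs have bounded length. So has $\beta$. Hence the $P_j$ have bounded intrinsic diameter and bounded curvature. A subsequence converges smoothly to an equivariant immersion of $P$ as an $H$-hypersurface, orthogonal to $\Pi_0$ and $\Pi_\ell$, with $0<\ell<\ell_\infty$.

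In the limit, $\nu\geq0$ on the upper half and $\nu=1$ at the ends of $\alpha$. So (P1) holds, and (P3) follows. Either $a>0$ in the interior, and the limit is a piece, or $a\equiv0$, and it is a portion of the cylinder. The first Dirichlet eigenvalue of every $P_j$ is zero, so in the latter case $\ell=\ell_C$ and the limit is $C$.
\end{proof}

By a \emph{period} we mean the union of a piece and its reflection in $\Pi_0$.

\begin{proposition}\label{prop:spheres}
If $r_-(P_j)\to0$, then $r_+\to r_S$, $t_+\to t_S$ and $\ell_j\to r_S$, and the periods converge to the sphere in the Hausdorff distance.
\end{proposition}

\begin{proof}
\emph{The bulge.} Fix a small $\delta>0$. On $\beta$ we have $0\leq\mu\leq\sn^{n-1}\delta$ for $r\leq\delta$, and $w\geq hI(\delta)$ for $r\geq\delta$. By~\eqref{eq:mmu} and Lemma~\ref{lm:flux},
\[0\leq\mu\leq\sn^{n-1}\delta+\frac{c\,r_-^{\,n-2}}{hI(\delta)}\quad\text{on }\beta .\]
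So $\mu\to0$ uniformly. At the last point of $\beta$ this gives $hI(r_+)\to1$, that is, $r_+\to r_S$.

The inequality $w>hI(r)$ says that $\beta$ is steeper than the meridian of the sphere. Integrating from $r=0$, where $t_+<t_S$, we see that $\beta$ lies below that meridian. Integrating from $r=r_+$, we see that it lies at most $o(1)$ below it. So $\beta$ converges to the meridian of the sphere, and $t_+\to t_S$.

\emph{The part away from the axis.} Let $\widehat D_j$ be the union of the four copies of $D_j$ around the corner $\beta\cap e$. On its boundary $y\to0$, and by Lemma~\ref{lm:curv}(b) its curvature is bounded wherever $y$ is bounded below. Let $\widehat D$ be the open disk in which the sphere meets $(M^2\cap\{x_2>0\})\times\R$. Any local limit of $\widehat D_j$ along $\beta$ solves the same analytic elliptic equation as $\widehat D$, and has the same Cauchy data along the meridian. So it is part of $\widehat D$.

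By analytic continuation, for small $\delta>0$ and large $j$, $\widehat D_j$ contains a disk $K_j$, with $y=\delta$ on $\partial K_j$, which converges smoothly to $\widehat D\cap\{y\geq\delta\}$. Since $y$ increases along the level arcs, which end on $\beta$, the set $\widehat D_j\cap\{y\geq\delta\}$ is connected. Therefore it equals $K_j$.

\emph{The part near the axis.} The set $D_j\cap\{y\leq\delta\}$ consists of initial segments of level arcs, so $s$ extends to it from $\alpha\cup\zeta$ as a real-valued function. By reflection, $s$ becomes a proper function on $Z=S_j\cap\{y\leq\delta\}$. Up to the action of $O(n-1)$, the boundary of $Z$ is the union of the curves $\Phi_{2i\ell_j}(\partial K_j)$, $i\in\Z$. For large $j$ we have $|s|\leq r_S+O(\delta)$ on $\partial K_j$.

Given $p\in Z$, let $d^2=(s-s(p))^2+(t-t(p))^2$. On $Z$ we have $\Delta y^2\geq2(n-2)-O(\delta)$, whereas $\Delta d^2$ is bounded where $d\leq1$. So there is $c_0=c_0(n,H)>0$ such that $y^2-c_0^2d^2$ is strictly subharmonic on the compact set $Z\cap\{d\leq1\}$. This function is non-negative at $p$, hence also at some boundary point of that set. For $\delta<c_0$ such a point lies on $\partial Z$ and satisfies $d\leq\delta/c_0$.

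Taking for $p$ the last point of $\alpha$, where $s=\ell_j$, we obtain $\ell_j\leq r_S+O(\delta)$. On the other hand, $\rho\leq\ell_j+r_-$ on $\alpha\cup\zeta$, hence on all of $D_j$, and so $\ell_j\geq r_+-r_-$. This proves that $\ell_j\to r_S$.

The bound on $\rho$ now gives $|s|\leq\ell_j+O(\delta)$ on $\widehat D_j\cap Z$. Since $\partial Z$ is symmetric about $s=\pm\ell_j$, every point of $\widehat D_j\cap Z$ is within $O(\delta)$ of $\partial K_j$ itself. As $\delta$ is arbitrary, the Hausdorff convergence follows.
\end{proof}

\subsection{The family of unduloids}
We now describe $\overline\U$ near one of its points, of length $\ell_0$. Choose a smooth $G$-invariant function $\chi$ on $P$ equal to $0$ on the first boundary component and to $1$ on the second. For $\ell$ close to $\ell_0$ and a small $G$-invariant $f\in C^{2,1/2}(P)$, consider
\[\phi_{f,\ell}(p)=\Phi_{(\ell-\ell_0)\chi(p)}\bigl(\exp_p(f(p)N_p)\bigr).\]
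Every nearby equivariant immersion with boundary in $\Pi_0\cup\Pi_\ell$ has a unique representation of this form. Since the mirrors are totally geodesic and orthogonal to $X$, the immersion $\phi_{f,\ell}$ meets them orthogonally if and only if $\partial_\eta f=0$ on $\partial P$.

We restrict $f$ to this Neumann space, and let $\mathcal F(f,\ell)=\operatorname{tr}A_{\phi_{f,\ell}}-h$, an invariant function in $C^{0,1/2}(P)$. The map $\mathcal F$ is real analytic, and $\partial_f\mathcal F(0,\ell_0)=-L$. So $\mathcal F$ is Fredholm of index one.

At any zero of $\mathcal F$, taking normal components identifies $\ker\mathrm{d}\mathcal F$ with the space of pairs $(u,\dot\ell)$ such that $u$ is an invariant Jacobi function with $\partial_\eta u=0$ on $\beta$ and $\partial_\eta(u-\dot\ell a)=0$ on $\zeta$. We call a piece \emph{regular} if this space has dimension one, that is, if $\mathrm{d}\mathcal F$ is onto. This does not depend on the chart. Let $\Gamma$ be the closure in $\overline\U$ of the set of regular pieces.

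\begin{lemma}\label{lm:local}
A neighborhood of $C$ in $\overline\U$ is a half-open arc which starts at $C$ and lies in $\Gamma$. Any other point of $\Gamma$ has a neighborhood in $\Gamma$ formed by a positive even number of arcs that start at the point and are otherwise disjoint.
\end{lemma}

\begin{proof}
At $C$ take $\chi=s/\ell_C$. Then $\mathcal F(0,\ell)=0$ for all $\ell$, and
\[\partial_f\mathcal F(0,\ell)=-\cs^{-2}r\,\bigl((\ell_C/\ell)^2\partial_s^2+L_0\bigr).\]
By Lemma~\ref{lm:spectrum}, the kernel at $\ell=\ell_C$ is spanned by $f_0=\psi\cos(\xi s)$. The eigenvalue of $(\ell_C/\ell)^2\partial_s^2+L_0$ on $f_0$ is $\xi^2-\pi^2/\ell^2$, which has non-zero derivative in $\ell$. These are the hypotheses of the Crandall--Rabinowitz theorem~\cite{CR}. Hence the equation reduces to a scalar one, $b\,g(b,\ell)=0$, where $b$ is the coefficient of $f_0$ and $\partial_\ell g\neq0$. The zeros with $f\neq0$ form a curve $f=b\,(f_0+o(1))$, and $\mathrm{d}\mathcal F$ is onto on it for small $b\neq0$.

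Condition (P1) is open, because $\nu$ vanishes with non-zero gradient on the equator, and so is (P3). On $\phi_{f,\ell}$, the function $a$ is a positive multiple of $-\partial_sf$. Now $-\partial_sf/b$ vanishes on $\partial P$ and is $C^1$-close to $\xi\psi\sin(\xi s)$. So (P2) holds precisely for $b>0$. This proves the first claim.

At a point of $\U$, condition (P2) is open too, because $a$ vanishes with non-zero gradient on $\partial P$. By the Lyapunov--Schmidt reduction, $\U$ is locally the zero set of a real analytic map $(\R^{d+1},0)\to\R^d$. The regular pieces are the zeros at which some $d\times d$ minor of its differential does not vanish.

Complexify this map, and keep those irreducible components of the germ of its zero set on which the minors do not all vanish identically. They are curves. So the minors have no common zero on them near the origin, except perhaps the origin itself. Their union is invariant under conjugation, and its real points form the germ of $\Gamma$. Finally, a germ of a real analytic curve has an even number of half-branches (see, e.g.,~\cite{Sul}).
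\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq3$, $\epsilon\in\{-1,1\}$ and $H>0$, with $H>\frac{n-1}{n}$ if $\epsilon=-1$. There is a continuous family $\{S_\sigma(H):\sigma\in[0,1)\}$ of complete immersions of $\R\times\s^{n-1}$ in $M^n(\epsilon)\times\R$ with constant mean curvature $H$. They are invariant under $O(n-1)$, under the reflection in $M\times\{0\}$, and under the reflections in the mirrors $\Pi_{j\ell(\sigma)}$, $j\in\Z$, where $\ell$ is a positive continuous function. Furthermore:
\begin{enumerate}[(i)]
\item $S_0(H)$ is the cylinder and $\ell(0)=\ell_C$. As $\sigma\to1$, the family tends to a chain of tangent spheres: $\ell(\sigma)\to r_S$, and a period of $S_\sigma(H)$ converges to the sphere in the Hausdorff distance.
\item For $\sigma>0$, $S_\sigma(H)$ is generated by a piece, and $r_-<r_C<r_+<r_S$. The neck radius $r_-$ takes every value in $(0,r_C)$.
\item If $\epsilon=-1$, every $S_\sigma(H)$ is a properly embedded bigraph contained in $\{r<r_S\}$.
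\item If $\epsilon=1$ and $\sigma>0$, then $S_\sigma(H)$ has compact image when $\ell(\sigma)/\pi$ is rational. It covers an embedded hypersurface if and only if $\ell(\sigma)=\pi/j$ for an integer $j\geq2$, and that hypersurface is then a bigraph diffeomorphic to $\s^1\times\s^{n-1}$. If $nH\int_0^{\pi/2}\sin^{n-1}<1$, this does not happen for $\sigma$ close to $1$.
\end{enumerate}
The maximum height of $S_\sigma(H)$ is continuous in $\sigma$ and smaller than $t_S$. It equals $t_C$ at $\sigma=0$ and tends to $t_S$ as $\sigma\to1$.
\end{theorem}

\begin{remark}\label{rmk:main}~
\begin{enumerate}[(1)]
\item For $n=2$, the two inequalities on $H$ in the statement become $H>\frac12$ and $H<\frac12$, which are those in~\cite[Theorem 1]{MT14}. The first one is optimal by Proposition~\ref{prop:sharp}.
\item For $n=2$ the maximum height is monotone along the family~\cite{MT14}. For $n\geq3$ we only prove that it takes every value in $[t_C,t_S)$. We expect monotonicity, and also that there is exactly one piece for each neck radius. Both questions remain open.
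\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:local}, $\Gamma$ is a locally finite graph in which $C$ is the only vertex of odd degree. A finite graph has an even number of such vertices, so the component of $C$ is not compact. Hence it contains a proper injective path, defined on $[0,1)$ and starting at $C$. Let $S_\sigma(H)$ be the complete extension of the point of this path with parameter $\sigma$.

Since $\Gamma$ is closed in $\overline\U$, the path eventually leaves every compact subset of $\overline\U$. So $r_-\to0$ as $\sigma\to1$, by Proposition~\ref{prop:compact}. Items (i) and (ii) and the assertion on the height now follow from Propositions~\ref{prop:signs}, \ref{prop:levels} and~\ref{prop:spheres}.

Suppose that $\epsilon=-1$, or that $\epsilon=1$ and $\ell=\pi/j$ with $j\geq2$. By Proposition~\ref{prop:levels}(ii), the piece is embedded in the region $0\leq s\leq\ell$, and it meets the boundary of this region only along $\partial P$ and away from the zeros of $X$. The reflected regions tile $M\times\R$, so the extension is properly embedded. It therefore separates $M\times\R$. Since $\nu>0$ where $t>0$, a vertical ray in $\{t>0\}$ always crosses it in the same sense, hence at most once. So it is a bigraph. For $\epsilon=-1$ we also have $r\leq r_+<r_S$, because $y$ increases along the level arcs.

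Let $\epsilon=1$. If $\ell/\pi$ is rational, finitely many copies of the piece cover the image. The copies of $\alpha$ form a curve $(\gamma(s),f(s))$, $s\in\R$, where $f$ is analytic and attains its maximum exactly on $2\ell\Z$. If $\pi/\ell$ is not an integer, then $f(s+2\pi)-f(s)$ is negative at $s=0$ and positive at $s=-2\pi$. It has an isolated zero in between, where two different sheets meet. Finally, the last inequality in (iv) says that $r_S>\frac\pi2$, so $\frac\pi2<\ell(\sigma)<\pi$ for $\sigma$ close to $1$.
\end{proof}

\begin{corollary}\label{cor:tori}
Let $n\geq3$ and $H>0$. For each integer $j\geq2$ strictly between $\xi$ and $\pi/r_S$, there is an embedding of $\s^1\times\s^{n-1}$ in $\s^n\times\R$ with constant mean curvature $H$ and exactly $j$ highest points. As $H\to\infty$, this gives
\[\Bigl|\pi-\frac{n}{\sqrt{n-1}}\Bigr|\,H+O(1)\]
pairwise non-congruent compact embedded hypersurfaces.
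\end{corollary}

\begin{proof}
The function $\ell(\sigma)$ takes every value strictly between $\ell_C=\pi/\xi$ and $r_S$, and each period has exactly one highest point. Lemma~\ref{lm:spectrum} gives $\xi=nH/\sqrt{n-1}+O(H^{-1})$. Since $hI(r)=Hr(1+O(r^2))$, we also have $\pi/r_S=\pi H+O(H^{-1})$. The coefficient in the statement is not zero because $\pi^2$ is irrational.
\end{proof}

\section{Surfaces in $\h^2\times\R$ with the symmetries of a tessellation}\label{sec:tess}

Consider the tessellation of $\h^2$ by regular $p$-gons, $q$ of them at each vertex, where $\frac1p+\frac1q<\frac12$. A fundamental triangle $\mathcal T$ has angle $\frac\pi q$ at a vertex $Q_0$ of the tessellation, angle $\frac\pi2$ at the midpoint $Q_1$ of an edge, and angle $\frac\pi p$ at a center $Q_2$. Whenever
\begin{equation}\label{eq:range}
0<4H^2<\frac{\cos\frac\pi p+\sin\frac\pi q}{\cos\frac\pi p-\sin\frac\pi q},
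\end{equation}
Manzano and Torralbo~\cite[Theorem 1.1]{MT20} construct an $H$-surface $\Sigma_{H,p,q}$ in $\h^2\times\R$ with the symmetries of the tessellation. The case $H=\frac12$ is~\cite[Theorem 2]{MT14}. We need the following facts from~\cite[Sections 2 and 3]{MT20}.

The surface is generated by reflections from a quadrilateral $D$ with sides $\alpha,\zeta,e,\beta$. The sides $\alpha,\zeta,\beta$ lie in the vertical planes through $Q_0Q_1$, $Q_1Q_2$, $Q_0Q_2$, the side $e$ lies in $\{t=0\}$, and $D$ is orthogonal to these four planes. The side $\alpha$ projects onto the segment $Q_0Q_1$, and the angles of $D$ at its ends are those of $\mathcal T$. With our orientation, $\nu>0$ on $D\setminus e$, and $\nu=1$ only at the ends of $\alpha$.

The piece $D$ is the sister of a minimal disk $\widetilde D$ in the homogeneous space $\mathbb E(c,H)$, where $c=4H^2-1$. This disk lies over a convex geodesic triangle $\widetilde{\mathcal T}=\widetilde Q_0\widetilde Q_1\widetilde Q_2$ of the base of curvature $c$, with angles $\frac\pi q$ at $\widetilde Q_0$ and $\frac\pi2$ at $\widetilde Q_1$, and its interior is a graph. In $\widetilde D$, the sides $\alpha,\zeta,\beta$ are horizontal lifts of the sides of $\widetilde{\mathcal T}$, and $e$ is a vertical segment over $\widetilde Q_2$. The disk extends smoothly by half-turns about them. Sister surfaces have the same metric and angle function, and the tangent parts of their vertical fields differ by a rotation of angle $\frac\pi2$. They also have the same Jacobi operator~\cite{Daniel}, which here is $\Delta-2K+4H^2-1-\nu^2$, with $K$ the Gauss curvature.

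By~\eqref{eq:basic} and the maximum principle, $t>0$ on $D\setminus e$. Since $\nu<1$ on the open sides, $t$ is strictly monotone on $\alpha$, $\zeta$ and $\beta$. The point over $Q_0$ is umbilical because $q\geq3$, so it is a strict local maximum of $t$. Therefore, just as in Section~\ref{sec:main},
\begin{equation}\label{eq:mono}
t\text{ decreases strictly along }\beta\text{ and along }\alpha\cup\zeta .
\end{equation}
The next lemma will play the role of condition (P2).

\begin{lemma}\label{lm:mixed}
Let $u\not\equiv0$ be a Jacobi function on $D$ with $u\geq0$ on $\alpha\cup\zeta\cup\beta$ and $\partial_\eta u=0$ on $e$. Then $u>0$ on $D\setminus(\alpha\cup\zeta\cup\beta)$.
\end{lemma}

\begin{proof}
Take polar coordinates $(d,\theta)$ about $\widetilde Q_0$ such that $\beta$ lies over $\theta=0$ and $\alpha$ over $\theta=\frac\pi q$. Choosing the direction of the fiber coordinate $z$, and unwrapping the fibers if $c>0$, the metric over $\widetilde{\mathcal T}$ is
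\[\mathrm{d}d^2+\omega^2\df\theta^2+(\mathrm{d}z-2H\Omega\df\theta)^2 .\]
Here $\omega(d)$ solves $\omega''+c\,\omega=0$ with $\omega(0)=0$ and $\omega'(0)=1$, and $\Omega=\int_0^d\omega$.

We may assume that $z=0$ on $\alpha\cup\beta$. Along $\zeta$ the angle $\theta$ decreases, hence so does $z$, and $e$ rises from the end of $\zeta$ to $z=0$. The surfaces $\{z=\mathrm{const}\}$ are minimal, so $z\leq0$ on $\widetilde D$. Let $\widetilde N$ be the upward normal of $\widetilde D$.

Up to a fixed sign, the vertical component of the inner conormal of $\widetilde D$ is the derivative of $t$ along $\partial D$. It is positive at the end of $\zeta$, so by~\eqref{eq:mono} it is non-negative on $\alpha\cup\zeta$. Thus, on these two sides, the component $b$ of $\widetilde N$ along the outer normal of $\widetilde{\mathcal T}$ satisfies $b\geq0$. On $\alpha$ we also have $\partial_\theta z\geq0$, whence
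\[0\leq b=\nu\,\frac{2H\Omega-\partial_\theta z}{\omega}\leq\frac{2H\nu\,\Omega}{\omega}.\]

Let $g=\omega\sin\theta$, and let $Y$ be the sum of $2Hg\,\partial_z$ and the horizontal lift of $-J\nabla g$, where $J$ is the rotation by $\frac\pi2$ in the base. This is the Killing field of the translations along $\beta$. We claim that the Jacobi function $f=\langle\widetilde N,Y\rangle$ is non-negative on $\partial\widetilde D$.
\begin{itemize}
\item On $\beta$ the field $Y$ is tangent, so $f=0$.
\item On $\alpha$ we have $f=(2H\nu\omega-b\,\omega')\sin\frac\pi q$. This is positive for $d>0$, by the bounds on $b$ and the identity $\omega^2-\omega'\Omega=\Omega$.
\item On $\zeta$ we have $f=2H\nu g+bg'$, where $g'$ is the derivative of $g$ in the direction from $\widetilde Q_2$ to $\widetilde Q_1$. On this side $g$ is a positive multiple of $\omega(\operatorname{dist}(\cdot,\widetilde Q_2))$. So $g'>0$, since for $c>0$ the leg of a right triangle opposite an acute angle is shorter than $\pi/(2\sqrt c)$. Hence $f>0$ on $\zeta$.
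\item On $e$ the field $Y$ is horizontal and parallel to $\beta$. At an interior zero of $f$, the disk would be tangent to the minimal vertical surface over $\widetilde Q_0\widetilde Q_2$, on one side of which it lies. Hopf's lemma excludes this. As $f>0$ at the end of $\zeta$, we get $f\geq0$ on $e$.
\end{itemize}

The function $\nu$ shows that the first Dirichlet eigenvalue of $D$ is positive, so $f>0$ in the interior. The half-turn about $e$ reverses both $Y$ and $\widetilde N$, so $\partial_\eta f=0$ on $e$.

Let $\varphi>0$ be the first eigenfunction of $-L$ with the Neumann condition on $e$ and the Dirichlet condition on the other sides. Its eigenvalue $\Lambda$ satisfies $\Lambda\int_Df\varphi=-\int_{\alpha\cup\zeta}f\,\partial_\eta\varphi>0$. So the maximum principle holds for this mixed problem, and $u\geq0$. Strict positivity follows from the strong maximum principle and Hopf's lemma.
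\end{proof}

\begin{theorem}\label{thm:tess}
For every regular tessellation of $\h^2$ and every $H$ satisfying~\eqref{eq:range}, the surface $\Sigma_{H,p,q}$ is a properly embedded bigraph.
\end{theorem}

\begin{proof}
Orient $\h^2$ so that $Q_0,Q_1,Q_2$ are in counterclockwise order. At a point of $D$ over $x\in\h^2$, let $N^h$ be the horizontal part of $N$, and call the oriented geodesic through $x$ with direction $N^h$ the \emph{normal line}. The rotation about $Q_i$ gives the Jacobi function $u_i=\det(Q_i,x,N^h)$. It satisfies $\partial_\eta u_i=0$ on $e$, and it is positive exactly when $Q_i$ is to the left of the normal line.

By~\eqref{eq:mono}, the normal lines along $\alpha$, $\zeta$ and $\beta$ are $Q_0Q_1$, $Q_1Q_2$ and $Q_0Q_2$, with these orientations. Lemma~\ref{lm:mixed} therefore gives
\[u_0>0,\qquad u_1<0,\qquad u_2>0\qquad\text{on }D\setminus(\alpha\cup\zeta\cup\beta).\]
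So the normal line at any such point enters $\mathcal T$ through the open side $Q_0Q_1$, leaves through the open side $Q_1Q_2$, and misses the closed side $Q_0Q_2$.

As in Proposition~\ref{prop:levels}, each level of $t$ below the maximum is a single arc from $\alpha\cup\zeta$ to $\beta$, with tangent $V=JN^h$. Since $u_0>0$, the distance to $Q_0$ decreases strictly along it. So the arcs are embedded, and so is $D$.

The projection of $\zeta$ does not reach $Q_2$. Otherwise, along the level arc starting over $Q_2$, the function $u_2$ would have initial value $0$ and initial derivative $\det(Q_2,JN^h,N^h)<0$. Hence the projection of every level arc, apart from the one starting over $Q_1$, begins on one of the open sides $Q_0Q_1$, $Q_1Q_2$ and enters $\mathcal T$.

Suppose that it returns to $\partial\mathcal T$ before its last point, and let $x$ be the first return. Since $x$ lies on its own normal line, it belongs to one of those two open sides. The normal line cuts off a triangle with a right angle at $Q_1$, whose other angles are acute. So $N^h$ has a positive component along the counterclockwise tangent of $\partial\mathcal T$ at $x$. Then $V=JN^h$ points strictly into $\mathcal T$, which is impossible at a first return.

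Thus these open arcs project into the interior of $\mathcal T$. So does the one starting over $Q_1$, by continuity and because the projection is an open map on the interior of $D$. The projection of $\beta$ does not reach $Q_2$ either, as $Q_2$ is the point of $\mathcal T$ farthest from $Q_0$.

We have shown that $D$ is embedded in $\mathcal T\times[0,\infty)$ and meets each face only along the corresponding side. This prism is a fundamental domain of the reflection group that generates $\Sigma_{H,p,q}$, so the surface is properly embedded. It is a bigraph because $\nu>0$ where $t>0$, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
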